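# Negative magnetoresistance beyond the diffusion approximation. Exact statistics of closed paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** The statistics of the closed paths responsible for weak localization in two dimensions is found exactly for isotropic scattering by uncorrelated centers. The joint distribution of collision number, length and area is obtained for ballistic and diffusive paths alike. The area distribution function is the Laplace transform of an explicit spectral density. This density is proved to be positive at every phase breaking rate, also when the nonbackscattering contribution is included. The interference correction is therefore a sum of Lorentzians in the magnetic field, all of one sign, and its Padé approximants give convergent upper and lower bounds at all fields. The average length of paths with a large area $S$ is asymptotically $\sqrt{4\pi S(1+2l_\varphi/l)}$, where $l$ is the mean free path and $l_\varphi$ is the phase breaking length. The exponents 0.55–0.62 known from simulation are thus effective ones.

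## I. INTRODUCTION

A perpendicular magnetic field $B$ lowers the resistance of a disordered two-dimensional (2D) conductor because it shifts the relative phase of two waves going round a closed path in opposite senses. The shift is proportional to the algebraic area $S$ of the path. For $k_Fl\gg1$ the backscattering correction to the conductivity is therefore a Fourier transform [1]:

$$\delta\sigma=-2\pi G_0\int_{-\infty}^{\infty}dS\,W(S)\,e^{-\gamma\overline L(S)}\cos\lambda S. \tag{1}$$

Here and below lengths are measured in units of $l$, and $G_0=e^2/2\pi^2\hbar$, $\gamma=l/l_\varphi$, $\lambda=B/B_{tr}$, $B_{tr}=\hbar c/2el^2$. The area distribution function $W(S)$ and the average length $\overline L(S)$ can both be extracted from experiment [2].

Minkov, Germanenko, Larionova, Negashev and Gornyi [1] studied these functions by simulation. They found $\overline L\propto S^\beta$ with $\beta=0.55$–$0.62$ and noted that no analytical description of paths with few collisions was available. Their diffusion formula with an artificial cutoff describes the simulated $W(S)$, but not $\overline L(S)$. Later studies of ballistic loops also used simulation [3].

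Two lines of exact work come close to this problem. In the first, $\delta\sigma(B)$ is written as a series over Landau levels and then summed numerically or in limiting cases [4–6]. This goes beyond the diffusion formula of Ref. [7], includes nonbackscattering processes [6], and has been extended to spin-orbit coupling [8]. The series contains the area statistics only implicitly.

In the second, the area distribution is calculated for other random paths: Brownian loops [9], Gaussian chains with identical links [10], and lattice walks [11]. Lattice distributions have been applied to magnetoresistance [12]. None of these models has the exponentially distributed free paths that determine the ballistic statistics.

In the present paper the transport model itself is solved. The main results are the joint distribution (13), the area distribution (11), its counterpart (25) with nonbackscattering included, and the positivity of both spectral densities. Sharp asymptotic laws for $W$ and $\overline L$ follow. To my knowledge these results are new.

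Section II defines the model, and Sec. III reduces it to a one-dimensional renewal equation. The statistics of paths is derived in Sec. IV and the magnetoresistance in Sec. V. Two proofs are placed in the Appendices.

## II. BASIC EQUATIONS

We take the model of Ref. [1] in the limit of point scatterers. The free flights $\mathbf r_j$ are independent and isotropic, and their lengths are exponentially distributed. The density of return after $N$ flights with area $S$ and length $L$ is

$$w_N(S,L)=\int\prod_{j=1}^N\frac{e^{-r_j}d^2r_j}{2\pi r_j}\;\delta\Big(\sum_j\mathbf r_j\Big)\,\delta\Big(L-\sum_j r_j\Big)\,\delta(S-A), \tag{2}$$

where $A=\frac12\sum_{i<j}\mathbf r_i\times\mathbf r_j$. Phase breaking is included by defining

$$W_{\gamma,N}(S)=\int_0^\infty dL\,e^{-\gamma L}w_N(S,L),\qquad W_\gamma=\sum_{N\ge3}W_{\gamma,N}.$$

The functions in Eq. (1) are then

$$W=W_0,\qquad \overline L=\gamma^{-1}\ln(W_0/W_\gamma). \tag{3}$$

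Nonbackscattering processes multiply the weight of each path by $1+\mathbf r_1\cdot\mathbf r_N/r_1r_N$ [1,6]. We denote the resulting area distribution by $W_\gamma^{\rm tot}$.

All distributions are even in $S$, so we take $S>0$. We also put

$$s=1+\gamma,\qquad \kappa^2=s^2-1=\gamma(2+\gamma).$$

## III. CALCULATION DETAILS

A damped free flight is a mixture of Gaussian steps, by the standard subordination formula

$$\frac{e^{-sr}}{2\pi r}=\int_0^\infty\frac{e^{-s^2t}dt}{\sqrt{\pi t}}\;\mathcal G_t(r),\qquad \mathcal G_t(r)=\frac{e^{-r^2/4t}}{4\pi t}. \tag{4}$$

We first fix the widths $t_1,\dots,t_N$ and calculate

$$\chi(\lambda)=\int\prod_j\mathcal G_{t_j}(r_j)\,d^2r_j\;\delta\Big(\sum_j\mathbf r_j\Big)e^{i\lambda A}.$$

As in the theory of Brownian areas [9,10], we use the heat kernel in a magnetic field,

$$H_\alpha(\mathbf x,\mathbf x')=\frac{\lambda}{4\pi\sinh\alpha}\exp\Big[-\frac\lambda4(\mathbf x-\mathbf x')^2\coth\alpha+\frac{i\lambda}2\,\mathbf x\times\mathbf x'\Big],$$

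which obeys $H_\alpha H_{\alpha'}=H_{\alpha+\alpha'}$. For small $\lambda>0$ put $\tanh\alpha_j=\lambda t_j$. The $j$th step, together with its share of the phase, equals $H_{\alpha_j}\cosh\alpha_j$. Hence

$$\chi(\lambda)=\frac{\lambda\prod_j\cosh\alpha_j}{4\pi\sinh\sum_j\alpha_j}=\frac1{4\pi\,(e_1+e_3\lambda^2+e_5\lambda^4+\cdots)}, \tag{5}$$

where $e_n$ are the elementary symmetric polynomials of the $t_j$. Since $A$ is quadratic in Gaussian variables, $\chi$ is analytic near the real axis. Thus the last expression holds for all real $\lambda$.

To find its poles, set $\lambda=i\mu$, $\theta_j=\arctan\mu t_j$ and $\Theta=\sum_j\theta_j$. Then

$$\chi=\frac{\mu\prod_j\cos\theta_j}{4\pi\sin\Theta}.$$

As $\mu$ grows, $\Theta$ increases from $0$ to $N\pi/2$. There is one simple pole at $\Theta=m\pi$ for each integer $1\le m<N/2$. Their number equals the degree of the denominator of Eq. (5) in $\lambda^2$, so these are all the poles in the upper half-plane. Fourier inversion by residues gives the area density at fixed widths:

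$$\frac1{4\pi}\sum_{m\ge1}(-1)^{m+1}\int_0^\infty d\mu\,\mu\,e^{-\mu S}\,\delta(\Theta-m\pi)\prod_j\cos\theta_j. \tag{6}$$

Each term has a fixed sign, so we may integrate over the widths at fixed $\mu$. In the variables $\theta_j$, the weight in Eq. (4) times $\cos\theta_j$ becomes $f(\theta_j)d\theta_j$, where

$$f(\theta)=\frac{e^{-\epsilon\tan\theta}}{\sqrt{\pi\mu\sin\theta\cos\theta}},\qquad \epsilon=\frac{s^2}{\mu},\qquad 0<\theta<\frac\pi2, \tag{7}$$

and $f=0$ elsewhere. Denoting the $N$-fold convolution of $f$ by $f_N$, we obtain

$$W_{\gamma,N}(S)=\frac1{4\pi}\sum_{m\ge1}(-1)^{m+1}\int_0^\infty d\mu\,\mu\,e^{-\mu S}f_N(m\pi). \tag{8}$$

The total weight $p=\int f$ is less than $1/s$ and decreases with $\mu$. The sum over collisions therefore converges and solves a renewal equation:

$$u=\sum_{N\ge1}f_N,\qquad u=f+f*u. \tag{9}$$

Paths with $N=1,2$ do not contribute to $u(m\pi)$, because $\theta_j<\pi/2$.

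We shall also need $f_2$. Put $\tan\theta_1=R\cos^2\phi$, $\tan\theta_2=R\sin^2\phi$ and $y=\theta_1+\theta_2$. Then $\partial y/\partial R=\cos\theta_1\cos\theta_2\cos(\theta_1-\theta_2)$, which gives

$$\mu f_2(y)=\frac2\pi\int_0^{\pi/2}\frac{e^{-\epsilon R(y,\phi)}}{\cos(\theta_1-\theta_2)}\,d\phi,\qquad 0<y<\pi. \tag{10}$$

Since $|\tan(\theta_1-\theta_2)|\le R$, we have $\mu f_2\le\max_R(1+R)e^{-\epsilon R}\le1+\mu$.

## IV. STATISTICS OF CLOSED PATHS

### A. Exact results

Summation of Eq. (8) over $N$ yields the area distribution for all $S>0$ and $\gamma\ge0$:

$$W_\gamma(S)=\frac1{4\pi}\int_0^\infty d\mu\,\rho(\mu)\,e^{-\mu S},\qquad \rho(\mu)=\mu\sum_{m\ge1}(-1)^{m+1}u(m\pi). \tag{11}$$

Through Eq. (3) this also gives $\overline L(S)$.

To justify the summation, note that $u(m\pi)=(f_2*u)(m\pi)$. Therefore $\mu\sum_mu(m\pi)\le(1+\mu)p/(1-p)$. For $\gamma>0$ this is less than $(1+\mu)/\gamma$, so the convergence is absolute. As $\gamma\to0$, the left side of Eq. (11) converges monotonically. On the right side dominated convergence applies, by the uniform estimate (15) at small $\mu$ and by the bound just given elsewhere.

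It is useful to rewrite the spectral density as

$$\rho=\mu\int_0^\pi f_2(y)\,v(\pi-y)\,dy,\qquad v(x)=\sum_{m\ge0}(-1)^mu(x+m\pi). \tag{12}$$

Appendix B proves that **$v(x)>0$ for $0<x<\pi$, for all $\mu>0$ and $\gamma\ge0$.** Thus $\rho>0$, and the area distribution is completely monotone:

$$(-1)^n\,d^nW_\gamma/dS^n>0,\qquad n=0,1,2,\dots$$

In particular, $\ln W_\gamma$ is convex in $S$. This is a test of the model that needs no fitting parameters.

The length is resolved by inverting the Laplace transform in $s$. Let $\Sigma=\sum_j\tan\theta_j$ and $\nu=N/2-2$. At fixed angles, the integral over $\mu$ in Eq. (8) is

$$\int_0^\infty\frac{d\mu}{\mu^{\nu+1}}\,e^{-\mu S-s^2\Sigma/\mu}=\frac{2\sqrt\pi\,(4\Sigma)^{-\nu}}{\Gamma(\nu+\frac12)}\int_0^\infty dL\,e^{-sL}\,(L^2-4S\Sigma)_+^{\nu-1/2}.$$

Indeed, both sides are standard representations of $2(S/s^2\Sigma)^{\nu/2}K_\nu(2s\sqrt{S\Sigma})$. The subscript $+$ means that the function is zero for a negative argument. Uniqueness of the Laplace transform now gives

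$$w_N(S,L)=\frac{e^{-L}}{2\pi^{(N+1)/2}\,\Gamma\big(\frac{N-3}2\big)}\sum_{1\le m<N/2}(-1)^{m+1}\int\prod_{j=1}^N\frac{d\theta_j}{\sqrt{\sin\theta_j\cos\theta_j}}\;\delta(\Theta-m\pi)\,\frac{(L^2-4S\Sigma)_+^{(N-5)/2}}{(4\Sigma)^{(N-4)/2}}. \tag{13}$$

Each angle runs over $(0,\pi/2)$. For $N=3$, the expression $x_+^{-1}/\Gamma(0)$ is read as $\delta(x)$.

Convexity of the tangent gives $\Sigma\ge N\tan(\pi/N)$. So Eq. (13) vanishes above $L^2/[4N\tan(\pi/N)]$, the area of the regular $N$-gon. The critical area $L^2/4\pi$, which was imposed by hand in Ref. [1], is the limit of these thresholds.

### B. Comparison with diffusion theory

The diffusion approximation gives [1]

$$4\pi W(S)=S^{-1}\tanh\pi S. \tag{14}$$

*Large areas.* These are governed by small $\mu$. Appendix A shows that, uniformly for bounded $\gamma\ge0$,

$$\rho(\mu)=\frac{2+O(\mu^2)}{1+\exp\big[\pi\kappa^2/\mu+\pi(3+5\kappa^2)\mu/4\big]}. \tag{15}$$

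At $\gamma=0$ this is $1-3\pi\mu/8+O(\mu^2)$, so

$$4\pi W(S)=\frac1S-\frac{3\pi}{8S^2}+O(S^{-3}). \tag{16}$$

The ballistic correction thus decays as a power of $S$, whereas in Eq. (14) it is exponentially small.

For fixed $\gamma>0$ we have $\rho=2e^{-\pi\kappa^2/\mu}[1+O(\mu)]$. The integral (11) is concentrated near $\mu=\kappa\sqrt{\pi/S}$, and Laplace's method gives

$$4\pi W_\gamma(S)=\frac{\sqrt{2\pi\xi}}{S}\,e^{-\xi}\,\big[1+O(S^{-1/2})\big],\qquad \xi=2\kappa\sqrt{\pi S}.$$

Together with Eqs. (3) and (16), this yields

$$\overline L(S)=\sqrt{4\pi S\Big(1+\frac2\gamma\Big)}-\frac{\ln2\pi\xi}{2\gamma}+O(S^{-1/2}). \tag{17}$$

The true exponent is $1/2$ for every $\gamma$. The diffusion approximation would give the leading term with $2/\gamma$ in place of $1+2/\gamma$. The exact leading term tends, for strong phase breaking, to the perimeter of a circle of area $S$.

The two terms of Eq. (17) have the logarithmic slope $(\xi-\frac12)/(2\xi-\ln2\pi\xi)$. It equals 0.60 at $\xi=10$ and 0.55 at $\xi=20$, in the range of the exponents reported in Ref. [1].

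*Small areas.* For triangles put $x_j=1-2r_j/L$, so that $x_1+x_2+x_3=1$. By Heron's formula, $S=L^2\sqrt{x_1x_2x_3}/4$. For one orientation the measure (2) is

$$\frac{e^{-L}dr_1dr_2dr_3}{8\pi^2S}=\frac{e^{-L}dL\,dx_1dx_2}{8\pi^2\sqrt{x_1x_2x_3}}.$$

Dirichlet's integral gives

$$4\pi\int_0^\infty S^zW_{\gamma,3}\,dS=\frac{\Gamma(1+2z)\,\Gamma^3\big(\frac{1+z}2\big)}{2\pi\,4^z\,s^{1+2z}\,\Gamma\big(\frac{3+3z}2\big)}.$$

The rightmost singularities are a simple pole at $z=-1/2$ and a triple pole at $z=-1$. The latter has the leading part $-12s/[\pi(z+1)^3]$.

Longer paths are less singular. The function $(\sin\theta\cos\theta)^{-1/2}$ lies in $L^{3/2}$, so Young's inequality gives $f_N\le(C/\mu)^{N/2}$ for $N\ge3$. Paths with $N\ge4$ thus add $O(1/\mu)$ to $\rho$ at large $\mu$, and $O(|\ln S|)$ to $W_\gamma$. Mellin inversion then gives, as $S\to0$,

$$4\pi W_\gamma(S)=\frac{c_0}{\sqrt S}-\frac{6s}{\pi}\ln^2S+O(|\ln S|),\qquad c_0=\frac{\Gamma^4(1/4)}{2\sqrt2\,\pi^2}\simeq6.19, \tag{18}$$

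$$\overline L(S)=\frac6{\pi c_0}\sqrt S\,\ln^2S\,\big[1+O(1/|\ln S|)\big]. \tag{19}$$

The first term of Eq. (18) corresponds to $\rho\simeq c_0/\sqrt{\pi\mu}$ at large $\mu$. It is the Fourier counterpart of the known $B^{-1/2}$ law [5,6].

## V. NEGATIVE MAGNETORESISTANCE

In this section $\gamma>0$.

### A. Backscattering contribution

Substituting Eq. (11) into Eq. (1), we find

$$-\frac{\delta\sigma}{G_0}=\int_0^\infty\frac{d\mu}{\mu}\,\frac{\rho(\mu)}{1+\lambda^2/\mu^2}. \tag{20}$$

Since $\rho>0$, the magnetoconductance $\Delta\sigma=\delta\sigma(B)-\delta\sigma(0)$ is a strictly increasing and strictly concave function of $B^2$.

Positivity also allows the whole curve to be recovered from the low-field series $\sum_nM_n(-\lambda^2)^n$, where $M_n=\int\rho\,\mu^{-2n-1}d\mu$. By Eq. (15) this series diverges for every $\lambda\neq0$. However, $\rho\le Ce^{-\pi\kappa^2/\mu}$, so $M_n\le C(2n-1)!/(\pi\kappa^2)^{2n}$ for $n\ge1$. Hence Carleman's condition $\sum_nM_n^{-1/2n}=\infty$ holds.

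For an integral of the form (20) with a positive density, the Padé approximants $[n-1/n]$ and $[n/n]$ in $\lambda^2$ are monotone sequences of lower and upper bounds. Under Carleman's condition both converge to the integral [13]. Therefore, at every field,

$$[n-1/n]\ \nearrow\ -\delta\sigma/G_0\ \swarrow\ [n/n],\qquad n\to\infty. \tag{21}$$

The coefficients follow by expanding Eq. (5). Under the weight (4), the $t_j$ are gamma variables of shape $1/2$ and rate $s^2$, with total weight $s^{-N}$. The ratios $t_j/e_1$ are independent of $e_1$, and $\langle t_1t_2t_3/e_1^3\rangle=1/[N(N+2)(N+4)]$. Thus

$$M_0=\sum_{N\ge3}\frac{s^{2-N}}{N-2}=\ln\Big(1+\frac1\gamma\Big),\qquad M_1=\sum_{N\ge3}\frac{N(N-1)(N-2)}{24(N+2)(N+4)}\,s^{-N-2}.$$

The first sum reproduces the known return probabilities [5]. The lowest approximant gives $\Delta\sigma/G_0\le M_0M_1\lambda^2/(M_0+M_1\lambda^2)$.

The usual fitting expression $a[\psi(\frac12+\gamma_f/\lambda)-\ln(\gamma_f/\lambda)]$ for $\Delta\sigma/G_0$ [7] corresponds to the density $2a/(1+e^{2\pi\gamma_f/\mu})$. Agreement with Eq. (15) at small $\mu$ requires $a=1$. At large $\mu$ this density tends to $a$, while the true one tends to zero. No choice of $a$ and $\gamma_f$ matches both ends, which is consistent with the range-dependent values $a<1$ found in Ref. [1].

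### B. Nonbackscattering contribution

The extra weight $\mathbf r_1\cdot\mathbf r_N/r_1r_N$ has no definite sign, so positivity needs a separate argument. Integrating Eq. (4) over $s$ gives

$$\frac{\mathbf r}{r}\,\frac{e^{-sr}}{2\pi r}=\int_0^\infty dt\,\operatorname{erfc}(s\sqrt t)\,\frac{\mathbf r}{2t}\,\mathcal G_t(r). \tag{22}$$

We use this for the first and last flights. We then need $\tilde\chi$, the integral $\chi$ with $\mathbf r_1\cdot\mathbf r_N/4t_1t_N$ inserted.

The intermediate steps combine into a multiple of $H_{\alpha_0}$, where $\alpha_0=\alpha_2+\dots+\alpha_{N-1}$. With $C_j=\coth\alpha_j$, the vertices $\mathbf x=\mathbf r_1$ and $\mathbf x'=-\mathbf r_N$ have the weight

$$\exp\Big\{-\frac\lambda4\big[C_1x^2+C_Nx'^2+C_0(\mathbf x-\mathbf x')^2-2i\,\mathbf x\times\mathbf x'\big]\Big\}.$$

The Gaussian average is $\langle\mathbf x\cdot\mathbf x'\rangle=(4C_0/\lambda)/[1+C_1C_N+C_0(C_1+C_N)]$. Hence

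$$\tilde\chi=-\lambda\,\frac{\cosh\alpha_1\cosh\alpha_0\cosh\alpha_N}{\sinh(\alpha_1+\alpha_0+\alpha_N)}\;\chi. \tag{23}$$

The poles are now double, but an integration by parts in $t_1$ makes them simple. It replaces $\operatorname{erfc}(s\sqrt{t_1})$ by minus its derivative, and $\tilde\chi$ by its integral from $0$ to $t_1$. At $\lambda=i\mu$ this integral is

$$\frac{\mu}{4\pi}\cos^2\theta_N\,\cos\theta_0\,\big[\cot\Theta-\cot(\Theta-\theta_1)\big]\prod_{j=2}^{N-1}\cos\theta_j, \tag{24}$$

where $\theta_0=\theta_2+\dots+\theta_{N-1}$. This is an even rational function of $\lambda$ that vanishes at infinity. Its denominator is the product of the polynomials in Eq. (5) with and without $t_1$.

We invert by residues as in Eq. (6). Each $\cot(\cdot)$ is replaced by $-\sum_{m\ge1}\delta(\cdot-m\pi)$. At the poles $\cos\theta_0=(-1)^m\cos y$, where $y=\theta_1+\theta_N$ for the first cotangent and $y=\theta_N$ for the second.

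Define $k(\theta)=\operatorname{erfc}\sqrt{\epsilon\tan\theta}$ on $(0,\pi/2)$ and $h=-k'$ there, both being zero elsewhere. The first step carries the probability density $h(\theta_1)$. The last step, including the factor $\mu\cos^2\theta_N$, carries $k(\theta_N)d\theta_N$. The intermediate steps sum to $u(\theta_0)$.

Adding Eq. (12), we find that $W_\gamma^{\rm tot}$ has the Laplace form (11) with the density

$$\rho^{\rm tot}=\int_0^\pi\Big\{\mu f_2(y)+\big[(h*k)(y)-k(y)\big]\cos y\Big\}\,v(\pi-y)\,dy. \tag{25}$$

Now $k+h*k$ is the probability that two independent angles with density $h$ have a sum greater than $y$. In the variables of Eq. (10), $R$ is exponential with rate $\epsilon$ and $\phi$ is uniform. Therefore

$$|h*k-k|\le k+h*k=\frac2\pi\int_0^{\pi/2}e^{-\epsilon R(y,\phi)}d\phi<\mu f_2(y). \tag{26}$$

This bound justifies the summations, as in Sec. IV A. Since $v>0$, it also gives

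$$0<\rho^{\rm tot}<2\rho. \tag{27}$$

Thus **the full interference correction has the form (20) with a positive density.** Complete monotonicity of the area distribution, monotonicity and concavity of $\Delta\sigma$ in $B^2$, and the convergent bounds (21) all hold with nonbackscattering included.

As a check, let $\mu\to\infty$. Then $v\simeq f$, and $h*k-k\to1$ for $\pi/2<y<\pi$. This gives $\rho^{\rm tot}\simeq(c_0-\pi/\sqrt2)/\sqrt{\pi\mu}$. By Eq. (20), the high-field limit of $-\sqrt\lambda\,\delta\sigma/G_0$ is $c_0\sqrt{\pi/2}\simeq7.76$ for backscattering and $(c_0-\pi/\sqrt2)\sqrt{\pi/2}\simeq4.97$ in total. The numerical values quoted in Ref. [6] are 7.74 and 4.96.

## VI. CONCLUSION

The closed-path statistics simulated in Ref. [1] has an exact solution, Eqs. (11), (13) and (25), valid from triangles to long diffusive loops. It gives the ballistic correction to the $1/S$ law and replaces the fitted power law for $\overline L(S)$ by Eqs. (17) and (19).

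The spectral densities are positive. This fixes the sign of every derivative of the area distribution in $S$ and of the magnetoconductance in $B^2$, and it gives convergent two-sided bounds on the magnetoconductance.

The results assume isotropic scattering by uncorrelated point centers, exponential phase breaking, no spin-orbit coupling and classically weak fields. A measured area distribution that is not logarithmically convex cannot be explained within this model by any choice of $l$ and $l_\varphi$.

## APPENDIX A: THE SPECTRAL DENSITY AT SMALL $\mu$

All estimates here are uniform for bounded $\gamma\ge0$. Put $\zeta=\theta/\mu$ and $t=\mu^{-1}\tan\mu\zeta\ge\zeta$. Since $p<1$, there is a unique $q>0$ for which

$$b(\zeta)=\mu f(\mu\zeta)e^{q\zeta}=\sqrt{\frac{1+\mu^2t^2}{\pi t}}\;e^{q\zeta-s^2t}$$

is a probability density. The normalization condition is

$$\int_0^\infty\frac{\exp\big[q\mu^{-1}\arctan\mu t-s^2t\big]}{\sqrt{\pi t\,(1+\mu^2t^2)}}\,dt=1.$$

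At $\mu=0$ it gives $q=\kappa^2$. To the next order the integrand acquires the factor $1-\mu^2t^2/2-q\mu^2t^3/3$. Therefore

$$q=\kappa^2+\tfrac14(3+5\kappa^2)\mu^2+O(\mu^4),\qquad\langle\zeta\rangle_b=\tfrac12+O(\mu^2). \tag{A1}$$

For small $\mu$ we have $b\le C\zeta^{-1/2}e^{-\zeta/2}$, and $b\to e^{-\zeta}/\sqrt{\pi\zeta}$. Its Laplace transform $\hat b(\omega)$ thus tends to $(1+\omega)^{-1/2}$ uniformly for $\operatorname{Re}\omega\ge-1/4$. By Rouché's theorem, $1-\hat b$ has only the simple zero $\omega=0$ in this half-plane. It is bounded away from zero on the boundary line.

By the Hausdorff–Young inequality, the integrals of $|\hat b|^3$ over vertical lines in the half-plane are uniformly bounded. We may therefore move the inversion contour for $\hat b^3/(1-\hat b)$, which sums the terms with $N\ge3$, to $\operatorname{Re}\omega=-1/4$. At $\zeta=m\pi/\mu$ this gives

$$\mu u(m\pi)=e^{-m\pi q/\mu}\Big[\langle\zeta\rangle_b^{-1}+O\big(e^{-m\pi/4\mu}\big)\Big].$$

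Summing over $m$ and using Eq. (A1) gives Eq. (15).

## APPENDIX B: POSITIVITY OF $v$

Regard $\epsilon>0$ and $s\ge1$ as independent parameters. With $T=\tan\theta$,

$$f=\frac1s\sqrt{\frac\epsilon\pi\Big(T+\frac1T\Big)}\;e^{-\epsilon T},\qquad g\equiv-\frac{f'}f=\frac{1-T^2}{2T}+\epsilon(1+T^2).$$

Let $F(x)=\int_0^xf$. We have $g>0$ whenever $\epsilon\ge1/5$. Indeed, $2T(1+T^2)$ is at least $4T^2$ for $T\le2$ and at least $5T^2$ for $T\ge2$.

Two known bounds are used, valid for $w\ge0$ [14]:

$$\frac{e^{-w^2}}{\operatorname{erfc}w}\le\frac{\sqrt\pi}2\big(w+\sqrt{w^2+2}\big),\qquad \frac{e^{-w^2}}{\operatorname{erfc}w}\le\frac{(\pi-1)w+\sqrt{w^2+\pi}}{\sqrt\pi}. \tag{B1}$$

### 1. The case $\epsilon\ge2/3$

We show that the failure rate $f/(1-F)$ does not increase. This is equivalent to $D\equiv1-F-f/g\ge0$ on $(0,\pi/2)$. Since $D$ increases with $s$, we take $s=1$.

We have $D'=fg'/g^2$, and $g$ is convex in $T$. So $D$ is smallest at the minimum of $g$, where $4\epsilon T^3=1+T^2$. At this point put $\eta=\sin^2\theta$, $c=\cos\theta$ and $X=\epsilon T=1/(4\eta)$. Then $\epsilon=c/(4\eta^{3/2})\ge2/3$ implies $\eta<0.431$. With $U=e^{-X}\sqrt{X/\pi}$,

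$$\frac fg=\frac{4\eta c\,U}{1+2\eta-4\eta^2},\qquad 1-F=\operatorname{erfc}\sqrt X+\int_0^X\frac{e^{-z}dz}{\sqrt{\pi z}}\Big[1-\frac1{\sqrt{1+z^2/\epsilon^2}}\Big].$$

The bracket is concave in $z^2$, so it is at least $(1-c)z^2/X^2$. The integral is then at least $\frac25(1-c)U$. By the first bound in Eq. (B1), it suffices to show

$$\frac2{1+\sqrt{1+8\eta}}+\frac1{10(1+c)}\ge\frac c{1+2\eta-4\eta^2}. \tag{B2}$$

For $\eta\le1/4$ the first term alone is enough, because

$$c\,\big(1+\sqrt{1+8\eta}\big)=\sqrt{1-\eta}+\sqrt{1+7\eta-8\eta^2}\le2+3\eta-4\eta^2\le2(1+2\eta-4\eta^2).$$

For $1/4\le\eta\le0.431$ the left side of Eq. (B2) exceeds $0.643+0.053=0.696$. Also

$$c\le(7/4-\eta)/\sqrt3\le0.696\,(1+2\eta-4\eta^2).$$

The first inequality is the tangent bound at $\eta=1/4$. The second holds at both endpoints, and hence between them by concavity. This proves Eq. (B2).

Brown's theorem [15] states that a distribution with a nonincreasing failure rate has a concave renewal function. It extends to our case $p<1$ on multiplying $1-F(x)$ by $e^{-\delta x}$ and letting $\delta\to0$. Thus $u$ is nonincreasing. Equation (9) then gives $u(x+\pi)\le p\,u(x)$, and

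$$v(x)\ge u(x)-u(x+\pi)>0.$$

### 2. The case $\epsilon\le2/3$

Put $r=f(y+x)/f(y)$. We shall prove that

$$p\,(r-1)+2F(x)<1,\qquad 0<y<\pi/2,\quad 0<x<\pi. \tag{B3}$$

Let us first see that this implies $v>0$. The alternating sum of Eq. (9) gives, for $0<y<\pi$,

$$v(y)=f(y)+\int_0^yf(y-x)v(x)\,dx-\int_0^\pi f(y+x)v(\pi-x)\,dx.$$

Integration over $y$ gives the sum rule

$$\int_0^\pi[1+p-2F(x)]\,v(\pi-x)\,dx=p. \tag{B4}$$

We can therefore write $v=f*v+Q$, where

$$Q(y)=\int_0^\pi J(y,x)v(\pi-x)\,dx,\qquad J=\frac{1+p-2F(x)}p\,f(y)-f(y+x).$$

By Eq. (B3), $J>0$ for $y<\pi/2$, and $J=0$ for larger $y$. Moreover, $\int_0^\pi J\,dy=1-F(x)$. Integrating $|v|\le f*|v|+|Q|$, we get

$$\int_0^\pi[1-F(x)]\,|v(\pi-x)|\,dx\le\int_0^\pi|Q|\,dy\le\int_0^\pi[1-F(x)]\,|v(\pi-x)|\,dx.$$

Both inequalities must be equalities. Hence there is no cancellation in the integral defining $Q$, and $v$ has a single sign. By Eq. (B4) this sign is positive. Then $Q>0$ on $(0,\pi/2)$, and $v\ge Q+f*Q>0$ on $(0,\pi)$.

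It remains to prove Eq. (B3). Its left side is proportional to $1/s$, so we take $s=1$. If $y+x\ge\pi/2$, then $r=0$ and $2F-p\le p<1$. Otherwise put

$$T_1=\tan y,\quad T_2=\tan(y+x),\quad \tau=\tan x,\quad P=T_1T_2,$$

$$\Delta=T_2-T_1=\tau(1+P),\quad X=\epsilon\tau,\quad Y=XP.$$

Then

$$r^2=e^{-2\epsilon\Delta}\,\frac{T_2+1/T_2}{T_1+1/T_1},\qquad Xr^2e^{2X}=Ye^{-2Y}\Big[1+\frac{1-P^2}{T_2^2+P^2}\Big]. \tag{B5}$$

*A bound on $r$.* For $P\ge1$ the bracket is at most 1. For $P<1$ we use $T_2^2=\Delta T_2+P\ge\Delta^2+P$ and the inequality between arithmetic and geometric means:

$$Y\,\frac{1-P^2}{T_2^2+P^2}\le\frac{\epsilon\tau P(1-P)}{\tau^2(1+P)+P}\le\frac\epsilon2(1-P)\sqrt{\frac P{1+P}}\le\frac\epsilon{\sqrt{32}}.$$

The last step is $8P(1-P)^2\le1+P$. For $P\le1/3$ the difference of the two sides is $(1-4P)^2+P(1-8P^2)>0$. For $P\ge1/3$ the left side is at most $32/27<4/3$. Maximizing over $Y$, we obtain in all cases

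$$Xr^2e^{2X}\le\tfrac12e^{\epsilon/\sqrt8-1}<0.233.$$

Thus $1/r>2.07\,we^{w^2}$, where $w=\sqrt X$.

*Suppose $r\le1$.* For all $w>0$,

$$0.86\,w+e^{-w^2}>\sqrt{1+w^2/\pi}. \tag{B6}$$

For $w\ge1.55$ the first term suffices. For $w\le1.55$ the right side is at most $1+0.212w$ by convexity, while $e^{-w^2}\ge1-0.64w$. To check the latter, note that $(1-e^{-w^2})/w$ is maximal where $e^{w^2}=1+2w^2$. There $w^2>5/4$, and the maximum equals $2w/(1+2w^2)<0.64$.

Since $(\pi-1)/\sqrt\pi<1.21$, Eq. (B6) and the second bound in Eq. (B1) give $(1+1/r)\operatorname{erfc}w>1$. But $1-F(x)\ge\operatorname{erfc}w$, so $F(1+r)<1$. As $p\ge F$, we conclude that

$$p(r-1)+2F\le F(1+r)<1.$$

*Suppose $r>1$.* This requires $\epsilon<1/5$, since otherwise $f$ decreases. It also requires $P>1$, since $T_2+1/T_2-T_1-1/T_1=\Delta(1-1/P)$. The two forms in Eq. (B5) give

$$\epsilon r^2\le\epsilon\Big(1+\frac\Delta2\Big)e^{-2\epsilon\Delta}\le\frac{e^{4\epsilon-1}}4<0.205,\qquad \epsilon r^2\le\frac1{2e\tau}.$$

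Dropping the exponential in $f$ gives $p\le p_0$ and $2F(\pi/4)\le p_0$, where $p_0=\sqrt\epsilon\,\Gamma^2(1/4)/2\pi<2.1\sqrt\epsilon$. Also $f\,d\theta\le\sqrt{\epsilon/2\pi}\;dT/T$. Therefore

$$p(r-1)+2F\le r\sqrt\epsilon\,\big[2.1+0.8\max(\ln\tau,0)\big].$$

For $\tau\le1$ the right side is less than $2.1\sqrt{0.205}<0.96$. For $\tau\ge1$ it is at most $(2.1+0.8\ln\tau)/\sqrt{2e\tau}$, which decreases with $\tau$ and is less than 0.91 at $\tau=1$. This proves Eq. (B3) and completes the proof that $v>0$.
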